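# Sampling Electronic Fock States in Polynomial Time: Sign-Free Ensembles and a Hardness Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract:** Fock-state determinant quantum Monte Carlo (FDQMC) emulates quantum gas microscopes, but its samples generally carry signs and it has no runtime guarantee. We give a classical algorithm that outputs unweighted snapshots of the half-filled bipartite Hubbard model in the non-doublon ensemble. It also samples the local moments of the Kondo lattice. Its runtime is polynomial in the system size, the couplings, the inverse temperature and the inverse error. In the canonical and spin-selected ensembles, we compute spin and charge correlations of any order in polynomial time. Complete snapshots in these two ensembles are a different matter: under the standard BosonSampling conjectures, they admit neither an efficient sampler nor a Monte Carlo representation with inverse-polynomial average sign. This holds on the square lattice with engineered hoppings and fields, where ordinary determinant quantum Monte Carlo has no sign problem.

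## Introduction

Each run of a quantum gas microscope returns one Fock state of a lattice Fermi gas. Polaron correlations, string order and counting statistics are read from these snapshots. A classical source of snapshots with controlled error is needed both to benchmark the experiments and to tell when they outperform computation.

Two determinant Monte Carlo methods address this task. Humeniuk and Wan draw pseudo-snapshots for each auxiliary field [1]. Ding, Li and Wang update the field and the Fock state in one Markov chain [2]. Their method, FDQMC, can preselect canonical, spin-selected, non-doublon and slave-fermion ensembles. Both methods need sign reweighting in general, and neither comes with a bound on the average sign or the mixing time. Rigorous classical samplers are known at high temperature [3] and at weak coupling [4]. A quantum sampler is known for any repulsion when the temperature is high compared with the hopping [5].

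Recent work on counting goes beyond these perturbative regimes. Chen and Liu gave a randomized approximation scheme for common bases of two matroids and for mixed discriminants [6] (see also [7]). Building on it, Rayudu, Takahashi, Parekh and Zhao approximated the partition function of the half-filled bipartite Hubbard model at any coupling and temperature [8]. Two obstacles separate that result from snapshots:

- The weight of a state containing holes or doublons is not a sum of squares.
- The non-doublon ensemble can hold an exponentially small share of the Gibbs weight, so the usual Trotter bounds do not control it.

We remove the second obstacle, overcome the first for few defects and for correlation functions, and show that the first cannot be overcome in general. This gives a complexity result for each of the four ensembles of Ref. [2]. All results are analytical.

## Results

### The sign-free sampling algorithm

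On a bipartite graph with $N$ sites, consider

$$
\mathcal H=\sum_{ij,s}T_{ij}c^\dagger_{is}c_{js}+\sum_iU_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right)-\sum_ih_i(n_{i\uparrow}-n_{i\downarrow}). \tag{1}
$$

The Hermitian matrix $T$ connects opposite sublattices, and $U_i\ge0$. The problem size and the local energy scale are

$$
L=N+\beta\Big(\sum_{ij}|T_{ij}|+\sum_iU_i+\sum_i|h_i|\Big),\qquad v=\max_i\Big(2\sum_j|T_{ij}|+\tfrac14U_i+|h_i|\Big).
$$

Real numbers are handled to polynomially many bits.

A Fock state $\eta$ has weight $w(\eta)=\langle\eta|e^{-\beta\mathcal H}|\eta\rangle$. We call a hole or a doublon a *defect*. Let $Z$ be the total weight, $Z_{\mathcal S}$ the weight of a set $\mathcal S$, and $Z_0$ the weight of the defect-free states.

**Theorem 1.** *Let $\mathcal S$ be a set of Fock states with at most $k$ defects each, whose membership is decidable in polynomial time. Let a bound $R\ge\max(1,Z_0/Z_{\mathcal S})$ be given. A classical algorithm samples $w(\eta)/Z_{\mathcal S}$ on $\mathcal S$, to total variation error $\varepsilon$, in time $\mathrm{poly}(L,N^k,R,1/\varepsilon)$.*

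Three cases are of direct interest.

1. **Non-doublon ensemble at half filling.** Here $k=0$ and $R=1$, so the time is $\mathrm{poly}(L,1/\varepsilon)$, however rare these states are. At $h=0$ one may also fix $S^z$ to a value of smallest modulus, with $R=N+1$.
2. **Half filling with at most $k$ defects.** Again $R=1$.
3. **Non-doublon ensemble with $k$ holes.** Suppose a canonical snapshot with $N-k$ electrons passes post-selection with probability at least $P_{\rm acc}$. Then one may take $R=(2N+1)(4e^{2\beta v})^k/P_{\rm acc}$. At fixed $k$ and $\beta v$, the algorithm is polynomially as efficient as the experiment.

The algorithm uses the familiar particle-hole transformation [9,10]. Put $a_i=c_{i\uparrow}$ and $d_i^\dagger=\pm c_{i\downarrow}$, with the sign set by the sublattice. Up to a constant, Eq. (1) becomes

$$
H=\mathcal K-W,\qquad \mathcal K=K\otimes1+1\otimes\bar K,\qquad W=\tfrac12\sum_iU_i\,(n_i\otimes n_i+\bar n_i\otimes\bar n_i). \tag{2}
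$$

The tensor factors are the $a$ and $d$ Fock spaces. Here $K=\sum_{ij}(T_{ij}-h_i\delta_{ij})a_i^\dagger a_j$, $\bar K$ is its complex conjugate, and $\bar n=1-n$.

A Fock state is a pair $(A,C)$ of occupied sets, and its defects form the symmetric difference $A\oplus C$. For an auxiliary field $x$, the FDQMC weight has the form $f_x(A)\overline{f_x(C)}$, which is a square when $A=C$.

We sample the defect-free states using Ref. [6]. We then add defects by rejection, after summing over the fields, so that no sign is ever attached to a sample. The main technical step is Lemma 2, which shows that an inverse-polynomial Trotter step remains accurate after exponentially unlikely post-selection.

### Local moments of the Kondo lattice

Add $\sum_iJ_i\,\mathbf S_i\cdot\mathbf S^f_i$ to Eq. (1), where $J_i\ge0$ and the $\mathbf S^f_i$ are spin-1/2 moments. Include $\beta\sum_iJ_i$ in $L$. Setting $U_i=h_i=0$ gives the model simulated in Ref. [2].

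**Theorem 2.** *In the grand-canonical or half-filled canonical ensemble, the joint distribution of all $S_i^{f,z}$ can be sampled to total variation error $\varepsilon$ in time $\mathrm{poly}(L,1/\varepsilon)$.*

The conduction electrons are traced out, and no post-selection is involved.

### High-order correlations

Let $O=\prod_io_i$. Each factor may be the identity, $2S_i^z$, $n_{is}$, a phase $e^{i\lambda S^z_i}$ or $e^{i\lambda n_{is}}$, or the projector on a hole, a doublon or single occupancy.

**Theorem 3.** *In the canonical ensemble with $N-k$ electrons, $\langle O\rangle$ can be estimated to additive error $\varepsilon$, with probability at least $3/4$, in time $\mathrm{poly}(L,e^{k(1+\beta v)},1/\varepsilon)$. The bound does not depend on the order of $O$. At $h=0$ it also holds in the spin-selected ensemble of smallest $|S^z|$.*

At half filling this is polynomial at every temperature. The staggered magnetization takes at most $2N+1$ values. Fourier inversion of its characteristic function therefore gives its whole distribution to total variation error $\varepsilon$. For one hole at fixed $\beta v$, the theorem also covers the third- and fifth-order polaron correlations of Ref. [2]. Their denominator $\langle n_i^h\rangle$ is at least $1/N$ in a uniform system.

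The underlying grand-canonical estimator has variance at most one, like a single microscope shot. It thus avoids the infinite variance of standard determinant estimators [11]. It adapts the overlap estimator of Ref. [12]. Bounds of the same kind for paired states under free evolution appear in Ref. [13].

### Unrestricted snapshots

A *signed representation* of snapshot distributions $P$ is an algorithm that, given an instance and $\varepsilon$, evaluates integer weights $\omega(x,\eta)$ in time $\mathrm{poly}(L,1/\varepsilon)$. Here $x$ is a bit string of polynomial length, and

$$
\sum_\eta\left|\frac{\sum_x\omega(x,\eta)}{\sum_{x,\eta'}\omega(x,\eta')}-P(\eta)\right|\le\varepsilon .
$$

Its average sign is $\sum\omega/\sum|\omega|$. The real parts of the FDQMC weights, scaled and rounded, are an example. Any polynomial-time sampler is an example with average sign one: let $x$ be its random bits.

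Aaronson and Arkhipov's problem $|\mathrm{GPE}|^2_\pm$ concerns an $n\times n$ matrix $X$ of independent standard complex Gaussians. It asks for $|\mathrm{Per}X|^2$ within $\varepsilon\,n!$, with probability $1-\delta$, in time $\mathrm{poly}(n,1/\varepsilon,1/\delta)$. It is #P-hard under their Permanent-of-Gaussians and Permanent Anti-Concentration conjectures [14].

**Theorem 4.** *Consider Eq. (1) on the square lattice with uniform $U$, arbitrary complex nearest-neighbor hoppings, and arbitrary fields $h_i$. Suppose that the grand-canonical, the half-filled canonical, or the half-filled $S^z=0$ ensemble has a signed representation with average sign at least $1/\mathrm{poly}(L,1/\varepsilon)$. Then $|\mathrm{GPE}|^2_\pm$ is solvable in randomized polynomial time with an NP oracle. Under the two conjectures, the polynomial hierarchy then collapses.*

Hard sampling from non-Gaussian fermionic inputs is known for circuits [15]. Theorem 4 obtains it in equilibrium, in a sign-free model whose partition function is efficiently computable, and it needs no new conjecture.

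## Discussion

At half filling, the non-doublon ensemble and the slave-fermion moments can be sampled in polynomial time. In the canonical and spin-selected ensembles, correlations of every order remain easy, while complete snapshots are conditionally hard. Under the same conjectures, no choice of decoupling can give FDQMC an inverse-polynomial average sign on all instances. The hard snapshots contain $2n$ defects, so the factor $N^k$ in Theorem 1 cannot be replaced by a polynomial in $N$ and $k$.

These results have limits. The runtime has high degree, and we do not claim that the algorithm is faster than FDQMC at present lattice sizes. Finite doping density is not covered. The hard instances use engineered hoppings and fields at inverse-polynomial temperature, so the uniform square lattice remains open.

## Methods

We set $\beta=1$, so that $N,\|K\|,\|W\|\le L$. We use two published results.

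**Fact A** [6]. Let $\mu,\nu$ be nonnegative weights on the subsets of an $n$-element set, with log-concave generating polynomials. Suppose we are given evaluation oracles, one set in each support, and a bound $\mathcal R$ on the ratios of nonzero weights. Then $\sum_S\mu(S)\nu(S^c)$ can be estimated to relative error $\varepsilon$, with probability at least $3/4$, in time $\mathrm{poly}(n,\log\mathcal R,1/\varepsilon)$.

**Fact B** (Schrieffer–Wolff [16]). Let $H_0\ge0$ have kernel projector $P_0$ and gap $\Lambda$, and let $\|V\|/\Lambda$ be below a small constant. A unitary within $O(\|V\|/\Lambda)$ of the identity, respecting the common symmetries, block-diagonalizes $H_0+V$. The high block is at least $\Lambda-\|V\|$. The low block is

$$
P_0VP_0-P_0VH_0^{-1}VP_0+O(\|V\|^3/\Lambda^2),
$$

with the inverse taken off the kernel.

Failure probabilities are made negligible by taking medians.

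### Determinant sums

**Lemma 1.** *Let $f_x=\det(v_{1,x_1},\dots,v_{m,x_m})$ for $x\in\{\pm\}^m$, with rational complex vectors, and let $F=\sum_x|f_x|^2$. Let $f'_x,F'$ be a second such family. In time polynomial in the input and $1/\varepsilon$ one can:*

1. *estimate $F$ to relative error $\varepsilon$;*
2. *sample $|f_x|^2/F$ to total variation error $\varepsilon$, if $F>0$;*
3. *estimate $\sum_xf_x\overline{f'_x}$ within $\varepsilon\sqrt{FF'}$.*

*Proof.* If the $2m$ vectors do not span, then $F=0$. Otherwise let $\mu$ assign to each $m$-subset its squared absolute determinant. By Cauchy–Binet, its generating polynomial is $\det(\sum_ez_ev_ev_e^\dagger)$, which is log-concave. Let $\nu$ have generating polynomial $\prod_j(z_{j+}+z_{j-})$. Gaussian elimination supplies a starting set, and nonzero minors lie between $2^{-\rm poly}$ and $2^{\rm poly}$. Fact A gives (1), as for mixed discriminants in Ref. [6].

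Fixing $x_j$ amounts to setting the other vector to zero, so sequential sampling gives (2) [17].

For (3), draw $x$ from $|f_x|^2/F$ and evaluate $F\,\overline{f'_x}/\overline{f_x}$. Its mean is the desired sum and its second moment is at most $FF'$. Average $O(\varepsilon^{-2})$ draws, with sampling error $O(\varepsilon^3)$ in each and with $F$ replaced by its estimate. ∎

Take $\Delta=1/M$ and define

$$
G=e^{\Delta W},\qquad \mathcal T=G^{1/2}e^{-\Delta\mathcal K}G^{1/2}=e^{-\Delta H_\Delta}.
$$

Then $\|H_\Delta\|\le3L$ and, for small $\Delta L$, $\|H_\Delta-H\|=O(\Delta L^2)$. Both Hamiltonians conserve the particle numbers $N_a$ and $N_d$. Their Gibbs states in any union of number sectors therefore differ by $O(\Delta L^2)$ in trace norm.

Hirsch's decoupling [9] reads

$$
G=\prod_i\sum_{\pm}y_{i\pm}\otimes y_{i\pm},\qquad y_{i\pm}=\frac{e^{\pm\lambda_i}n_i+e^{\mp\lambda_i}\bar n_i}{\sqrt2},\qquad\cosh2\lambda_i=e^{\Delta U_i/2}.
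$$

Insert one more slice, $O=\prod_i\sum_{\pm}u_{i\pm}\otimes\overline{u'_{i\pm}}$, where $u,u'$ are diagonal one-mode operators. Since $O$ commutes with $G$,

$$
\mathrm{Tr}(O\mathcal T^M)=\sum_xf_x\overline{f'_x}. \tag{3}
$$

Here $x$ lists the choices $\pm$ on all slices, and $f_x,f'_x$ are traces in a single Fock space.

These traces have the form required by Lemma 1. Suppose that slice $l$ applies $\prod_i(\alpha_{li}n_i+\gamma_{li}\bar n_i)$ and then a one-body propagator $B_l$. The trace is the usual space-time determinant [18]. Its column $(l,i)$ equals $\gamma_{li}e_i$ in block $l$ and $-\alpha_{li}B_le_i$ in block $l+1$, with the sign reversed where time wraps around. Each column depends on only one binary choice.

Rounding the entries gives exponentially small errors. These are harmless because every diagonal element of $\mathcal T^M$ is at least $e^{-3L}$.

### Time discretization under post-selection

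From now on $w$ refers to $H$, and $w_\Delta(A,C)=\langle A,C|\mathcal T^M|A,C\rangle$. Let $N_k=\sum_{j\le k}\binom Nj$.

**Lemma 2.** *There is a computable $M=\mathrm{poly}(L,1/\varepsilon)$ such that, for every $k$,*

$$
\sum_{|A\oplus C|\le k}|w_\Delta(A,C)-w(A,C)|\le\varepsilon N_kZ_0 .
$$

*Proof.* Write $X\succeq0$ if $X=\sum_\alpha Y_\alpha\otimes\bar Y_\alpha$. This is the closed cone of completely positive maps, and it is preserved by sums and products. It contains $W$, $e^{-s\mathcal K}$, $\mathcal T$ and, as a limit, $e^{-H}$.

Extend $Y\otimes\bar Y\mapsto|\mathrm{Tr}\,\Xi^\dagger Y|^2$ linearly to assign each $X$ a form in the matrix $\Xi$. Then $X\succeq0$ exactly when this form is nonnegative. Let $\Omega\succeq0$ be the operator with form $\mathrm{Tr}\,\Xi^\dagger\Xi$; its norm is $2^N$.

Put $Q_{AC}(X)=\langle A,C|X|A,C\rangle$. For $X\succeq0$,

$$
|Q_{AC}(X)|\le\sqrt{Q_{AA}(X)Q_{CC}(X)}\le\tfrac12\big(Q_{AA}(X)+Q_{CC}(X)\big). \tag{4}
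$$

With a large constant $c$, choose

$$
q=\lceil cL^2/\varepsilon\rceil,\quad\delta=\varepsilon/q,\quad D=\lceil c(L+\log(q/\varepsilon))\rceil,\quad M=\lceil5qD/\delta\rceil .
$$

*Step 1: one interval between interactions.* Let $\chi=e^{-\Delta(q+\mathcal K)}$ and

$$
S_*=\int_0^\infty e^{-s(q+\mathcal K)}ds,\qquad S_j=\Delta\sum_{n\ge j}\chi^n\quad(j=0,1).
$$

We claim that, with $\rho=2^{N/2-D}q^{-1/2}$,

$$
(1-\delta)S_*-\rho^2\Omega\preceq S_j\preceq(1+\delta)S_*+\rho^2\Omega. \tag{5}
$$

Fix $\Xi$ with $\mathrm{Tr}\,\Xi^\dagger\Xi=1$ and put $\varphi(s)=\mathrm{Tr}(\Xi^\dagger e^{-sK})$. The form of $S_*$ is $\|\varphi\|^2=\int_0^\infty e^{-qs}|\varphi|^2ds$. The forms of $S_0$ and $S_1$ are the left and right Riemann sums of this integral.

A polynomial $p$ of degree at most $D$ obeys the Markov inequality $\|p'\|\le qD\|p\|$. Indeed, in the orthonormal Laguerre basis, differentiation is $-q$ times a strictly triangular matrix of ones, and that matrix has Frobenius norm at most $D$.

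Let $p$ be the degree-$D$ Taylor polynomial of $\varphi$. We have $|\varphi^{(j)}(0)|\le2^{N/2}L^j$ and $\|s^j/j!\|\le2^jq^{-j-1/2}$. Since $q\ge4L$, summing the tails gives $\|\varphi-p\|\le\rho$ and $\|\varphi'-p'\|\le q\rho$. Hence $\|\varphi'\|\le qD(\|\varphi\|+2\rho)$.

Either Riemann sum therefore differs from the integral by at most

$$
\Delta\int_0^\infty\big|(e^{-qs}|\varphi|^2)'\big|\,ds\le\Delta\big(q\|\varphi\|^2+2\|\varphi\|\|\varphi'\|\big)\le5qD\Delta\,(\|\varphi\|^2+\rho^2).
$$

This proves Eq. (5).

*Step 2: all intervals.* The map

$$
\Psi(S)=\Big[q\sum_{j\ge0}(SW)^jS\Big]^q
$$

is monotone on the cone wherever the series converges. Define

$$
X=\Psi(S_*)=(1+H/q)^{-q},\qquad X'=\Big[q\Delta\sum_{n\ge1}(\chi G)^n\Big]^q .
$$

Use $1+\Delta W\preceq G\preceq\sum_j(\Delta W)^j$ and expand in words in $\chi$ and $\Delta W$. For the lower bound, replace the last $G$ of each term $(\chi G)^n$ by $1$. This gives

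$$
\Psi(S_1)\preceq X'\preceq\Psi(S_0).
$$

Let $Y_\pm=\Psi((1\pm\delta)S_*)$, and set

$$
E_-=\Psi(S_1+\rho^2\Omega)-\Psi(S_1),\qquad E_+=\Psi((1+\delta)S_*+\rho^2\Omega)-Y_+ .
$$

Each argument $S$ here obeys $q\|S\|\le1+O(L/q)$. Telescoping the $q$th powers gives $\|E_\pm\|\le q\,e^{O(L)}4^{-D}$. Since $Z_0\ge e^{-3L}$, our choice of $D$ ensures $\sum_AQ_{AA}(E_\pm)\le\varepsilon Z_0$.

By Eq. (5), both $X+E_--Y_-$ and $X'+E_--Y_-$ lie between $0$ and $Y_+-Y_-+E_++E_-$. Apply Eq. (4) to each and sum:

$$
\sum_{|A\oplus C|\le k}|Q_{AC}(X-X')|\le2N_k\big[z(1+\delta)-z(1-\delta)+2\varepsilon Z_0\big], \tag{6}
$$

where $z(\lambda)=\sum_AQ_{AA}(\Psi(\lambda S_*))$.

The function $z$ is a power series with nonnegative coefficients, so $\log z$ is convex in $\log\lambda$. Also

$$
\Psi(\lambda S_*)=\lambda^q\big(1+(\mathcal K-\lambda W)/q\big)^{-q},
$$

which gives $|\log z|=O(q)$ on $[1/2,2]$. By convexity the slope of $\log z$ near $\lambda=1$ is $O(q)$. Thus $z(1+\delta)-z(1-\delta)=O(\varepsilon)z(1)$.

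*Step 3: return to exponentials.* Summing the geometric series gives

$$
X'=G^{-1/2}\left[\frac{q\Delta}{e^{\Delta(q+H_\Delta)}-1}\right]^qG^{1/2}.
$$

For $|E|\le3L$, both $(1+E/q)^{-q}$ and $[q\Delta/(e^{\Delta(q+E)}-1)]^q$ equal $e^{-E}(1+O(L^2/q+q^2\Delta))$, which is $e^{-E}(1+O(\varepsilon))$. The spectral theorem and the diagonality of $G$ give, for every Fock state,

$$
Q_{AC}(X)=(1+O(\varepsilon))\,w(A,C),\qquad Q_{AC}(X')=(1+O(\varepsilon))\,w_\Delta(A,C).
$$

In particular $z(1)=(1+O(\varepsilon))Z_0$. By Eq. (4), the states with at most $k$ defects have total weight at most $N_kZ_0$. Combining these facts with Eq. (6) and rescaling $\varepsilon$ proves the lemma. ∎

### Fock-state restrictive sampling

**Proof of Theorem 1.** Apply Lemma 2 with accuracy $\varepsilon'=\varepsilon/(cRN_k)$. Replacing $w$ by $w_\Delta$ then changes the target distribution by $O(\varepsilon/c)$. Write $Z_0^\Delta=\sum_Aw_\Delta(A,A)$. Repeat the following round.

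1. Draw $A$ with probability $w_\Delta(A,A)/Z_0^\Delta$. To do so, apply Lemma 1(2) to Eq. (3) with $u_{i+}=u'_{i+}=n_i$ and $u_{i-}=u'_{i-}=\bar n_i$.
2. Choose $C$ uniformly among the $N_k$ sets with $|A\oplus C|\le k$. Swap $A$ and $C$ with probability $1/2$.
3. If $(A,C)\in\mathcal S$, accept with probability
$$
\frac{2w_\Delta(A,C)}{w_\Delta(A,A)+w_\Delta(C,C)} .
$$

This ratio lies in $[0,1]$ by Eq. (4) and the positivity of $\mathcal T$. Lemma 1 estimates it to additive error $\varepsilon'$, because $w_\Delta(A,C)=\sum_xf_x(A)\overline{f_x(C)}$ and $w_\Delta(A,A)=\sum_x|f_x(A)|^2$. We clip the estimate to $[0,1]$.

An ideal round outputs $(A,C)\in\mathcal S$ with probability $w_\Delta(A,C)/(N_kZ_0^\Delta)$. It therefore succeeds with probability at least $1/(2RN_k)$. The implemented round differs from it by $O(\varepsilon')$ in total variation, which becomes $O(\varepsilon/c)$ after conditioning on success. It suffices to run $O(RN_k\log(2/\varepsilon))$ rounds. ∎

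**Weights of the sectors.** Let $Z^{(k)}$ be the weight of the sector with $N-k$ electrons. Then

$$
Z/Z^{(k)}\le(2N+1)(4e^{2v})^k. \tag{7}
$$

To see this, delete all terms of Eq. (1) that touch $k$ chosen sites. By Weyl's inequality, each sector trace changes by a factor of at most $e^{kv}$. Let $Z'$ and $Z'_{\rm half}$ be the full and half-filled traces on the remaining sites. Then $Z\le4^ke^{kv}Z'$. Leaving the chosen sites empty gives $Z^{(k)}\ge e^{-kv}Z'_{\rm half}$.

The electron number is fixed by $N_a-N_d$. Since $e^{-H}\succeq0$, the weights of the sectors $(N_a,N_d)$ form a positive semidefinite matrix. Its main diagonal has the largest sum of all its diagonals, so $Z'_{\rm half}\ge Z'/(2N+1)$. This proves Eq. (7), and with $Z_0\le Z$ it gives case 3 of Theorem 1.

At $h=0$, the Hamiltonian and the projectors on electron number and on defect-free states all commute with the total spin. A value of $S^z$ of smallest modulus then has the largest weight, and hence a share of at least $1/(N+1)$.

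**Proof of Theorem 2.** Attach to each site $i$ a site $f_i$ of the opposite sublattice, with repulsion $U_f$ and hopping $\sqrt{J_iU_f/8}$. This is a model of the form (1).

Apply Fact B with $H_0$ equal to $U_f/2$ times the number of $f$ defects. Then $\|V\|=O(L\sqrt{U_f})$. On singly occupied $f$ sites,

$$
P_0\Big(\sum_sc^\dagger_{is}f_{is}+{\rm h.c.}\Big)^2P_0=(1-4\,\mathbf S_i\cdot\mathbf S^f_i)P_0 .
$$

The low block is thus the Kondo Hamiltonian, up to a constant and an error $O(L^3/\sqrt{U_f})$. The high block lies above $U_f/4$. For a suitable $U_f=\mathrm{poly}(L,1/\varepsilon)$, the two Gibbs states agree within $\varepsilon$ in either ensemble. In particular, conditioning on no $f$ defects changes the distribution by only $O(\varepsilon)$, so the trace-norm Trotter bound suffices.

In Eq. (3), take $u=u'$, with choices $n,\bar n$ on the $f$ sites and the identity on the others. All weights are squares. The canonical projector on $N_a=N_d$ is an average of $e^{i\phi N_a}\otimes\overline{e^{i\phi N_a}}$ over $O(N)$ equally spaced angles, so it preserves this property. Choose $\phi$ in proportion to its weight from Lemma 1(1), and then apply Lemma 1(2). ∎

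### Static observables

**Proof of Theorem 3.** Each allowed factor can be written as $\sum_\pm u_\pm\otimes\overline{u'_\pm}$ with $\sum_\pm|u_\pm|^2\le1$ and $\sum_\pm|u'_\pm|^2\le1$. For example, $2S^z=n\otimes n-\bar n\otimes\bar n$, the single-occupancy projector is $n\otimes n+\bar n\otimes\bar n$, and the hole projector is $\bar n\otimes n$. The remaining factors are single products.

In Eq. (3),

$$
F=\mathrm{Tr}\Big[\prod_i\Big(\sum_\pm u_{i\pm}\otimes\bar u_{i\pm}\Big)\mathcal T^M\Big]\le\mathrm{Tr}\,\mathcal T^M,
$$

because the inserted operator is diagonal with entries of modulus at most one. The same bound holds for $F'$. The estimator of Lemma 1(3), divided by $\mathrm{Tr}\,\mathcal T^M$, therefore has second moment at most one.

The projector on either ensemble is an average of $O(N^2)$ operators $e^{i\phi N_a+i\phi'N_d}$ with unimodular coefficients. These phases can be absorbed into $u$ and $u'$. We can thus estimate the projected traces, with and without $O$, within $\varepsilon'\,\mathrm{Tr}\,\mathcal T^M$. By Eq. (7) and the spin bound following it, their ratio has error $O(\varepsilon)$ for

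$$
\varepsilon'=\frac{\varepsilon}{(N+1)(2N+1)(4e^{2v})^k}.
$$

The trace-norm Trotter bound completes the proof. ∎

### Hard instances

We prove Theorem 4 in four steps. For a Hermitian matrix $\mathsf t$, write

$$
H[\mathsf t]=a^\dagger\mathsf t\,a+d^\dagger\bar{\mathsf t}\,d-\sum_in^a_in^d_i .
$$

On a bipartite graph this is Eq. (2) with $U=1$, up to a constant. The diagonal of $\mathsf t$ is set by the fields $h_i$. Let $\varepsilon_0$ and $\delta$ be small error parameters.

**Step 1: a state whose amplitudes are Gaussian permanents.** Let $m=n^2$ and $r\ge2n$. Use output sites $(j,s,y)\in[m]\times[r]\times[n]$. For $\alpha\in[n]$, draw independent uniform phases $\theta_{\alpha js}$ and moduli $g_{\alpha j}$, with $g_{\alpha j}^2$ exponential of mean one. The orbitals

$$
\phi_{\alpha j}(j',s,y)=\delta_{jj'}\,e^{i\theta_{\alpha js}+2\pi i\alpha y/n}/\sqrt{rn}
$$

are orthonormal. With $\hat g_{\alpha j}=g_{\alpha j}/\|g_\alpha\|$, define the normalized state

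$$
|\Phi\rangle=\prod_{\alpha=1}^n\Big(\sum_j\hat g_{\alpha j}\,a^\dagger[\phi_{\alpha j}]\,d^\dagger[\bar\phi_{\alpha j}]\Big)|0\rangle .
$$

Let $\mathcal G$ consist of the outcomes with $a$ particles at $(j_l,s_l,y_l)$ and $d$ particles at $(j_l,s'_l,y'_l)$, where $j_1<\dots<j_n$ and $s_l\ne s'_l$. Then

$$
|\mathcal G|=\binom mn\big(r(r-1)n^2\big)^n\ge\frac{m^n(rn)^{2n}}{4\,n!}. \tag{8}
$$

Pair operators commute, so for $\eta\in\mathcal G$,

$$
P_\Phi(\eta)=\frac{|\mathrm{Per}\,Y|^2}{(rn)^{2n}\prod_\alpha\|g_\alpha\|^2},\qquad Y_{l\alpha}=g_{\alpha j_l}\,e^{i(\theta_{\alpha j_ls_l}-\theta_{\alpha j_ls'_l})+2\pi i\alpha(y_l-y'_l)/n}. \tag{9}
$$

For each fixed $\eta\in\mathcal G$, the entries of $Y$ are independent standard complex Gaussians.

With probability at least $1-2\delta$, all $g^2_{\alpha j}$ lie in $[\delta/(mn),\,mn/\delta]$. We build the Hamiltonian only in this case.

**Step 2: a parent Hamiltonian on a general graph.** Add a site $e_{\alpha j}$ for each orbital, and put

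$$
\psi_{\alpha j}=\sqrt p\,e_{\alpha j}+\sqrt{1-p}\,\phi_{\alpha j}.
$$

Let $\mathsf t$ equal $\Lambda$ on the orthogonal complement of these orbitals and $\mathsf t'$ on their span. Apply Fact B to first order in $1/\Lambda$.

After projection, the site $e_{\alpha j}$ gives orbital $\psi_{\alpha j}$ an attraction $u=p^2$. On each of the $mrn$ output sites, the projected density of either species has norm at most $1/r$. The interactions on these sites therefore have total norm at most $mn/r$.

Choose $\mathsf t'$ block diagonal in $\alpha$, and suppress that index. Within a block, take hopping $-\tau$ between all pairs of orbitals and diagonal entries $(u+\kappa\mu_j)/2$, where

$$
\kappa=2\tau^2/u,\qquad\sigma=\sum_j\hat g_j,\qquad\mu_j=\sigma/\hat g_j+m-3 .
$$

Apply Fact B again, with $H_0$ equal to $u/2$ times the number of singly occupied orbitals. Let $b_j^\dagger$ create a pair in orbital $j$, and put $B=\sum_jb_j$ and $\mathcal N=\sum_jb^\dagger_jb_j$.

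A single hop costs energy $u$. The second-order term is

$$
-\kappa\sum_{j\ne j'}\big[b_j^\dagger b_{j'}+b^\dagger_{j'}b_{j'}(1-b_j^\dagger b_j)\big]=-\kappa\big[B^\dagger B-\mathcal N+\mathcal N(m-\mathcal N)\big].
$$

Adding the first-order term $\kappa\sum_j\mu_jb_j^\dagger b_j$ gives, up to a constant,

$$
\kappa\Big[\sigma\sum_j\frac{b_j^\dagger b_j}{\hat g_j}-B^\dagger B\Big]+\kappa(\mathcal N-1)^2 .
$$

The bracket is nonnegative by Cauchy–Schwarz. For $\mathcal N=1$ it is $\mathrm{diag}(\sigma/\hat g_j)$ minus the all-ones matrix. It annihilates $\hat g$, and by interlacing its next eigenvalue is at least one.

Each block thus has the unique ground state $\sum_j\hat g_jb_j^\dagger|0\rangle$, with gap at least $\kappa$. The product of these states has overlap $(1-p)^n$ with $\Phi$.

Now choose the parameters in order:

1. Take $p=\varepsilon_0^2/n$.
2. Take $\tau$ small enough that the third-order error $\mathrm{poly}(n/\delta)\,\tau^3/u^2$ is below $\varepsilon_0\kappa$.
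3. Take $r\ge mn/(\varepsilon_0\kappa)$.
4. Take $\Lambda$ large enough that the error of the first projection is below $\varepsilon_0\kappa$.

All parameters and their inverses are polynomial in $n$, $1/\delta$ and $1/\varepsilon_0$. The Hamiltonian $H[\mathsf t]$ has a unique ground state within $O(\varepsilon_0)$ of $\Phi$, with gap $(1-O(\varepsilon_0))\kappa$ or more.

**Step 3: the square lattice.** This is a one-particle version of a perturbative lattice embedding [19]. Suppose $\mathsf t$ acts on $N_0$ sites, with amplitudes $x_1,\dots,x_{N_0}$. Draw $N_0$ wires in the plane, starting at terminals that carry these amplitudes, so that each pair of wires crosses once.

At each crossing, introduce incoming variables $y_1,y_2$, outgoing variables $y_1',y_2'$, and a central variable $z$. Assign the crossing the form

$$
|z-y_1-y_2|^2+|y_1'-z+y_2|^2+|y_2'-z+y_1|^2 .
$$

Join successive variables on a wire by $|y-y'|^2$. The total form vanishes exactly when each wire carries its terminal value and each $z=y_1+y_2$. If the terminals vanish, every variable is bounded by twice the sum of the absolute residuals.

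The coupling graph is planar with degree at most four. It can therefore be drawn in polynomial time on a square grid of polynomial area, with edges represented by disjoint paths [20].

Consider an edge with real coupling $\gamma$ and path length $\ell$. Write

$$
\gamma(\bar yy'+{\rm c.c.})=|\gamma|\,|y+\mathrm{sgn}(\gamma)y'|^2-|\gamma|(|y|^2+|y'|^2).
$$

Replace the first term on the right by $\ell|\gamma|\sum_t|z_t-z_{t+1}|^2$, with $z_0=y$ and $z_\ell=-\mathrm{sgn}(\gamma)y'$. This equals the old term plus the same sum evaluated on the deviations from linear interpolation. Give each unused site the term $|y|^2$.

The resulting nearest-neighbor form $\mathcal Q$ is nonnegative. Its kernel is parametrized by $x$, with bounded coefficients. On vectors that vanish at the terminals, $\mathcal Q(y)\ge\|y\|^2/\mathrm{poly}(N_0)$.

On the kernel, the path from $y_1$ to $y_2$ at the crossing of wires $i,j$ begins with $z_0=x_i$ and $z_1=(1-1/\ell)x_i-x_j/\ell$. Hence

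$$
\bar x_ix_j=(\ell-1)|z_0|^2-\ell\,\bar z_0z_1 .
$$

So there is a Hermitian nearest-neighbor form $\mathcal Q'$ that equals $x^\dagger\mathsf tx$ on the kernel of $\mathcal Q$.

In both forms, substitute $y\to\Gamma y$ at every nonterminal site, with $\Gamma\ge1$. The kernel now lies within $\mathrm{poly}(N_0)/\Gamma$ of the terminal subspace. By the min-max principle, the gap of $\mathcal Q$ is still at least $1/\mathrm{poly}(N_0)$. Projecting $H[\mathcal Q']$ on the Fock space of the kernel gives $H[\mathsf t]$, with error $\mathrm{poly}(N_0,\|\mathsf t\|)/\Gamma$.

Apply Fact B to $H[\Lambda'\mathcal Q+\mathcal Q']$, choosing first $\Gamma$ and then $\Lambda'$ polynomially large. This square-lattice Hamiltonian has a unique ground state within $O(\varepsilon_0)$ of $\Phi$, with gap at least $\kappa/2$.

That state has $N_a=N_d=n$, so the electrons are at half filling. Pad the lattice with isolated sites, using their fields to make each empty or paired, until $N_a=N_d=N/2$. The ground state now belongs to all three ensembles of the theorem. For $\beta=c(N+\log(1/\varepsilon_0))/\kappa$, each ensemble has a snapshot distribution within $O(\varepsilon_0)$ of $P_\Phi$, with the extra sites fixed. The size $L$ is polynomial.

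**Step 4: the reduction.** We follow the hiding argument of Ref. [14]. Given a Gaussian matrix $X$, choose $\eta\in\mathcal G$ uniformly. Sample $(g,\theta)$ conditioned on $Y=X$: set $g_{\alpha j_l}=|X_{l\alpha}|$, adjust $\theta_{\alpha j_ls_l}$ to match the phase, and draw everything else freely. By Step 1, $(g,\theta)$ has its original law and is independent of $\eta$.

Suppose a signed representation has accuracy $\varepsilon_0$ and average sign at least $s\ge1/\mathrm{poly}$. Call its normalized marginal $\tilde P$, and let

$$
\pi(\eta)=\sum_x|\omega(x,\eta)|\Big/\sum_{x,\eta'}|\omega(x,\eta')| .
$$

With an NP oracle, sums of efficiently computable nonnegative integers can be estimated to any inverse-polynomial relative error in randomized polynomial time [21]. Apply this, with error $\varepsilon_0s$, to the positive and negative parts of the numerator and denominator of $\tilde P(\eta)$. This estimates $\tilde P(\eta)$ within $O(\varepsilon_0)\big(\pi(\eta)+|\tilde P(\eta)|\big)$.

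Both $\pi$ and $|\tilde P|$ have total mass $O(1)$, and $\|\tilde P-P_\Phi\|_1=O(\varepsilon_0)$. Since $\eta$ is uniform and independent of the instance, the mean error in $P_\Phi(\eta)$ is $O(\varepsilon_0)/|\mathcal G|$.

By Markov's inequality, with probability $1-O(\delta)$ this error is $O(\varepsilon_0/(\delta|\mathcal G|))$ and $\prod_\alpha\|g_\alpha\|^2\le m^n/\delta$. Equations (8) and (9) then give $|\mathrm{Per}X|^2$ within $O(\varepsilon_0\,n!/\delta^2)$. Taking $\varepsilon_0$ to be a small multiple of $\varepsilon\delta^2$, and rescaling $\delta$, solves $|\mathrm{GPE}|^2_\pm$.

Under the two conjectures this implies $\mathrm P^{\#\mathrm P}=\mathrm{BPP}^{\mathrm{NP}}$, which collapses the polynomial hierarchy [14]. ∎
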